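# Short circuits, rich hyperplanes, and the bases of almost all matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pendavingh and van der Pol proved that, outside a vanishing fraction of matroids, there are few possibilities for the set of nonbases that are not circuit-hyperplanes. They deduced that the fraction of nonbases in almost every matroid on $n$ elements lies between $\Omega(1/n)$ and $O(\log^3 n/n)$. We give a short elementary proof, which replaces their compression algorithm by explicit lists of circuits and hyperplanes. It also improves both upper bounds by a factor of $\log n$.

## 1. Introduction

Let $m(n)$ be the number of matroids on $[n]=\{1,\dots,n\}$, and put $N=\binom{n}{\lfloor n/2\rfloor}$. Throughout, $n$ is sufficiently large and $\log$ has base 2. A property holds for *almost all* matroids if it holds for $(1-o(1))m(n)$ of the matroids on $[n]$.

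For a matroid $M$ on $[n]$ of rank $r=r(M)$, let $K(M)$ be its set of *nonbases*, that is, dependent $r$-sets. Let $W(M)\subseteq K(M)$ be its set of circuit-hyperplanes, and put
$$U(M)=K(M)\setminus W(M),\qquad d(M)=|K(M)|\Big/\binom nr .$$

### Previous results

Mayhew, Newman, Welsh and Whittle [4] conjectured, in an equivalent form, that $U(M)=\emptyset$ for almost all matroids. The central result of Pendavingh and van der Pol [7, Theorem 1.3] is that, on a class containing almost all matroids, $U(M)$ takes at most
$$2^{O(N\log^3 n/n^2)}$$
values in each rank. They deduce that $1/(5n)\le d(M)\le O(\log^3 n/n)$ for almost all matroids [7, Theorems 4.6 and 5.3]. Their proof builds on [1] and [6]. I know of no other proof of these results, and no improvement of them.

### Results

**Theorem 1.** *There is a set $\mathcal N_n$ of $(1-o(1))m(n)$ matroids on $[n]$ on which the pair $(r(M),U(M))$ takes at most $2^h$ values, where*
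$$h=2000\,\frac{\log^2 n}{n^2}\,N .$$

This implies [7, Theorem 1.3], with $\log^2 n$ in place of $\log^3 n$: take the union of the sets $\mathcal N_n$ over all large $n$. The bound on $d(M)$ improves in the same way.

**Theorem 2.** *Almost all matroids $M$ on $[n]$ satisfy*
$$\frac1{5n}\le |W(M)|\Big/\binom n{r(M)}\le d(M)\le O\!\left(\frac{\log^2 n}{n}\right).$$

### What is new

The proof in [7] runs a two-stage Kleitman–Winston algorithm on the nonbases, analysed through the least eigenvalue of the Johnson graph. It attaches covers by flats to the selected vertices. It then reconstructs the remaining nonbases by two iterated closure operations, in an encoding lemma with twelve claims.

Our proof of Theorem 1 needs none of these steps. We list the short circuits and the hyperplanes with many bases, in both $M$ and $M^*$. These lists are small by direct counting. The key observation is that if two adjacent nonbases are not accounted for by the lists, then they differ by an exchange along a short circuit or cocircuit. They therefore have equal rank in every matroid with the same lists, and no reconstruction procedure is needed.

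We keep two ideas from [6, 7]. One is the use of the absence of loops and coloops, in Lemma 5(b). The other is the final count, in which a matroid is represented by stable sets and matroids with many representations are rare.

Section 2 proves four standard facts, and Section 3 is the whole proof of Theorem 1. Section 4 deduces Theorem 2 along the lines of [7], but without eigenvalues or Shearer's inequality. That section does use a Kleitman–Winston-type count of stable sets, which we prove by a short induction. We assume only textbook matroid theory [5] and the estimate
$$\binom a{\le k}:=\sum_{0\le i\le k}\binom ai\le\left(\frac{ea}{k}\right)^k\qquad(0<k\le a,\ k\text{ real}).\tag{1}$$

## 2. Four standard facts

The *Johnson graph* $J(n,r)$ has the $r$-subsets of $[n]$ as vertices. Two are adjacent if they share $r-1$ elements. A set of vertices is *stable* if no two of them are adjacent. In (F1)–(F3), $0<r<n$ and $M$ has rank $r$.

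**(F1)** *If $X$ and $Y$ are adjacent nonbases, then $X\cup Y$ is nonspanning or $X\cap Y$ is dependent.*

Indeed, by submodularity the ranks of $X\cup Y$ and $X\cap Y$ sum to at most $2r-2$.

**(F2)** *A nonbasis $X$ lies in $U(M)$ if and only if some $X+y$ with $y\notin X$ is nonspanning or some $X-x$ with $x\in X$ is dependent. This happens if and only if $X$ is adjacent to another nonbasis.*

The first condition says that $X$ is not a hyperplane or not a circuit. If it holds, then any other $r$-subset of $X+y$, respectively any other $r$-superset of $X-x$, is an adjacent nonbasis. The converse is (F1).

In both facts, the two alternatives are interchanged by passing to $M^*$ and complementing all sets.

**(F3)** (Piff and Welsh [8].) *Every stable set $I$ of $J(n,r)$ is the set of nonbases of a rank-$r$ matroid. Hence $J(n,r)$ has at most $m(n)$ stable sets.*

Some $r$-set lies outside $I$, since $J(n,r)$ has an edge. Let $B,B'\notin I$ be $r$-sets and let $x\in B\setminus B'$. The sets $B-x+y$ with $y\in B'\setminus B$ are pairwise adjacent. If there is only one, it is $B'$. If there are several, at most one lies in $I$. So the basis exchange axiom holds.

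**(F4)** (Mayhew, Newman, Welsh and Whittle [4].) *Almost all matroids have no loops or coloops.*

By duality, at least half the matroids on $[n-1]$ have rank at least $(n-1)/2$. Each of these has at least $2^{(n-1)/2}$ flats, namely the closures of the subsets of a basis. Adding the element $n$ freely to different flats gives different extensions. Thus $m(n)\ge 2^{(n-3)/2}m(n-1)$, while at most $2n\,m(n-1)$ matroids on $[n]$ have a loop or a coloop.

## 3. Proof of Theorem 1

Call a circuit *short* if it has at most $n/4$ elements. Call a hyperplane $H$ of $M$ *rich* if $M|H$ has at least $n^2/32$ bases. The *sketch* of $M$ consists of its rank and four lists: the short circuits of $M$, the rich hyperplanes of $M$, and the same two lists for $M^*$.

**Lemma 3.** *The matroids on $[n]$ have at most $2^L$ different sketches, where $L=400N\log n/n^2$.*

*Proof.* In a matroid of rank $r$, each independent $(r-1)$-set spans exactly one hyperplane. So there are at most $k:=32N/n^2$ rich hyperplanes. By (1) and $2^n\le(n+1)N$, the number of short circuits is at most $(4e)^{n/4}<1.82^n\le k$.

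Each of the four lists therefore has at most $(e2^n/k)^k\le n^{3k}$ possible values. The number of sketches is at most $(n+1)n^{12k}\le 2^L$. ∎

**Lemma 4.** *In a matroid $M$ of rank $r$ on $[n]$, every nonspanning $(r+1)$-set $Z$ contains a short circuit or lies in a rich hyperplane.*

*Proof.* Suppose that $Z$ contains no short circuit. Since $Z$ has rank at most $|Z|-2$, it has a subset consisting of a basis of $M|Z$ and two further elements. From this subset delete an element of a circuit, and then an element of the remaining circuit.

There are more than $n/4$ choices at each step. The result is a basis of $M|Z$, and each basis arises at most twice. So $M|Z$ has at least $n^2/32$ bases.

Let $H$ be a hyperplane containing $Z$. Adding a fixed basis of $(M|H)/Z$ to each basis of $M|Z$ shows that $H$ is rich. ∎

Partition the matroids on $[n]$ without loops or coloops into *classes* according to their sketch. Fix a class $\mathcal C$ and let $r$ be its rank, so that $0<r<n$.

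Let $F$ be the set of $r$-sets that are nonbases in every member of $\mathcal C$. In particular, $F$ includes every $r$-set that contains a short circuit or lies in a rich hyperplane. Partition the $r$-sets outside $F$ into *blocks*: two sets are in the same block if they are bases of exactly the same members of $\mathcal C$.

The set $F$ and the blocks depend only on $\mathcal C$. For each $M\in\mathcal C$, the set $K(M)$ is the union of $F$ and some blocks, which we call the *blocks of $M$*.

**Lemma 5.** *Let $M\in\mathcal C$.*

*(a) Adjacent sets $X,Y\in K(M)\setminus F$ lie in the same block.*

*(b) Every $X\in U(M)\setminus F$ lies in a block of size at least two.*

*Proof.* Dualising all members of $\mathcal C$ gives another class. Complementation carries adjacency, $F$, the blocks, $K(M)$ and $U(M)$ to their counterparts for that class. So we may assume the first alternative when we use (F1) or (F2).

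(a) By (F1), we may assume that $X\cup Y$ is nonspanning in $M$. It lies in no rich hyperplane, since $X\notin F$. By Lemma 4 it contains a short circuit $C$. As $X,Y\notin F$, neither $X$ nor $Y$ contains $C$, so $C$ contains both elements of $X\triangle Y$.

Now $C$ is a circuit of every member of $\mathcal C$. Hence, in every member, both $X$ and $Y$ span $X\cup Y$. So they are bases of the same members.

(b) By (F2), we may assume that $X+y$ is nonspanning in $M$ for some $y\notin X$. Since $X\notin F$, it is a basis of some $M'\in\mathcal C$. Since $y$ is not a loop of $M'$, there is a basis $Y$ of $M'$ with $y\in Y\subseteq X+y$. Then $Y$ is adjacent to $X$ and lies in $K(M)\setminus F$. Apply (a). ∎

*Proof of Theorem 1.* For $M\in\mathcal C$, let $t(M)$ be the number of blocks of $M$ of size at least two. Choose one set from each block of $M$. There are at least $2^{t(M)}$ ways to do so, and by Lemma 5(a) each gives a stable set of $J(n,r)$. Given $\mathcal C$, this stable set determines the blocks of $M$, and hence $M$. By (F3),
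$$\sum_{M\in\mathcal C}2^{t(M)}\le m(n).$$
So each class has at most $2^{-2L}m(n)$ members with $t(M)>2L$. By Lemma 3, there are at most $2^{-L}m(n)$ such matroids in all classes together. Let $\mathcal N_n$ consist of the matroids without loops or coloops that satisfy $t(M)\le 2L$. By (F4), $|\mathcal N_n|=(1-o(1))m(n)$.

For $M\in\mathcal N_n$, let $K'$ be the union of $F$ and the blocks of $M$ of size at least two. Lemma 5(b) gives $U(M)\subseteq K'\subseteq K(M)$. By (F2), $U(M)$ consists of the members of $K'$ that have a neighbour in $K'$.

Thus $(r(M),U(M))$ is determined by a class and at most $2L$ of its at most $N$ blocks. By (1), the number of possibilities is at most
$$2^L\binom N{\le 2L}\le 2^Ln^{4L}\le 2^{5L\log n}=2^h .\qquad∎$$

## 4. The number of bases

Let $0<r<n$ and write $V=\binom nr$. We need two elementary bounds on the size of stable sets.

First, following Graham and Sloane [2], colour each $r$-set by the sum of its elements modulo $n$. Adjacent sets get different colours. So every family $A$ of $r$-sets contains a stable set of size at least $|A|/n$. Subsets of stable sets are stable, so (F3) gives
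$$m(n)\ge 2^{N/n}.\tag{2}$$

Second, every stable set $I$ satisfies
$$|I|\le 2V/n.\tag{3}$$
To see this, assume $r\le n/2$ by complementation. Each $(r-1)$-set lies in at most one member of $I$, so $r|I|\le\binom n{r-1}\le 2rV/n$.

The next lemma is a weighted form of the argument of Kleitman and Winston [3], which was applied to Johnson graphs in [1].

**Lemma 6.** *Uniformly for $0<r<n$ and $0<\lambda\le1$,*
$$\sum_{I\text{ stable in }J(n,r)}\lambda^{|I|}\le(1+\lambda)^{2.2V/n}\,2^{o(N/n)}.$$

*Proof.* Assume $r\le n/2$ by complementation. If $r\le n/4$, the sum is at most $2^V$, and $V\le1.82^n=o(N/n)$. So assume $r>n/4$, and put $R=2.2V/n$ and $\beta=n^2/(88N)$.

Let $A$ be a family of more than $R$ vertices. For an $(r-1)$-set $Z$, let $a_Z$ be the number of members of $A$ containing $Z$. There are at most $2rV/n$ sets $Z$, and $\sum_Za_Z=r|A|$. By Cauchy–Schwarz, the subgraph induced on $A$ has average degree
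$$\frac1{|A|}\sum_Za_Z(a_Z-1)\ \ge\ r\left(\frac{n|A|}{2V}-1\right)\ \ge\ \frac{rn|A|}{22V}\ \ge\ \beta|A|.\tag{4}$$

For any family $A$ of vertices, let $P(A)$ be the sum of $\lambda^{|I|}$ over stable $I\subseteq A$. We show by induction on $|A|$ that, for all integers $q\ge0$,
$$|A|\le Re^{\beta q}\quad\Longrightarrow\quad P(A)\le(1+\lambda)^R\binom{|A|}{\le q}.$$
This is clear if $|A|\le R$. Otherwise $q\ge1$, and by (4) some $v\in A$ has at least $\beta|A|$ neighbours in $A$. Deleting $v$ and its neighbours leaves a family $A'$ with $|A'|\le(1-\beta)|A|\le Re^{\beta(q-1)}$. Hence
$$P(A)=P(A-v)+\lambda P(A')\le(1+\lambda)^R\left[\binom{|A|-1}{\le q}+\binom{|A|-1}{\le q-1}\right],$$
and Pascal's identity completes the induction.

Now take $A$ to be the whole vertex set and $q=\lceil\beta^{-1}\ln n\rceil=O(N\log n/n^2)$. By (1), $\binom V{\le q}\le\binom N{\le q}\le n^{2q}=2^{o(N/n)}$. ∎

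*Proof of Theorem 2.* A matroid in $\mathcal N_n$ is determined by one of at most $2^h$ pairs $(r,U)$, together with $W(M)$, which is stable by (F2). Note that $h=o(N/n)$. We discard three subsets of $\mathcal N_n$.

1. *Matroids with $|U(M)|>2hn$.* Fix such a pair $(r,U)$, and use the colouring above to choose a stable set $S\subseteq U$ with $|S|>2h$. Let $M$ range over the matroids with this pair, and let $S'$ range over the subsets of $S$. The sets $W(M)\cup S'$ are distinct, and they are stable by (F2). By (F3), at most $2^{-2h}m(n)$ matroids have this pair. So we discard at most $2^{-h}m(n)$ matroids.

2. *Matroids with $V\le N/3$.* By Lemma 6 with $\lambda=1$, there are at most $2^{(2.2/3+o(1))N/n}$ of these.

3. *Matroids with $|W(M)|\le N/(5n)$.* By Lemma 6 with $\lambda=1/10$, their number is at most
$$10^{N/(5n)}\,(1.1)^{2.2N/n}\,2^{o(N/n)}\le 2^{(0.97+o(1))N/n}.$$

By (2), we have discarded only $o(m(n))$ matroids. By (3), each remaining matroid satisfies
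$$\frac1{5n}\le\frac{|W(M)|}V\le d(M)\le\frac{2hn}{N/3}+\frac2n=O\!\left(\frac{\log^2n}n\right).\qquad∎$$

## References

[1] N. Bansal, R. A. Pendavingh and J. G. van der Pol, On the number of matroids, *Combinatorica* 35 (2015), 253–277. arXiv:1206.6270.

[2] R. L. Graham and N. J. A. Sloane, Lower bounds for constant weight codes, *IEEE Trans. Inform. Theory* 26 (1980), 37–43.

[3] D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, *Discrete Math.* 41 (1982), 167–172.

[4] D. Mayhew, M. Newman, D. Welsh and G. Whittle, On the asymptotic proportion of connected matroids, *European J. Combin.* 32 (2011), 882–890.

[5] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.

[6] R. Pendavingh and J. van der Pol, On the number of matroids compared to the number of sparse paving matroids, *Electron. J. Combin.* 22(2) (2015), P2.51. arXiv:1411.0935.

[7] R. Pendavingh and J. van der Pol, On the number of bases of almost all matroids, *Combinatorica* 38 (2018), 955–985. arXiv:1602.04763. Theorem numbers refer to the arXiv version.

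[8] M. J. Piff and D. J. A. Welsh, The number of combinatorial geometries, *Bull. London Math. Soc.* 3 (1971), 55–56.
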